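\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathrm M}
\newcommand{\G}{\mathrm G}
\newcommand{\K}{\mathrm K}
\newcommand{\T}{\mathrm T}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gp}{\mathfrak p}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
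\numberwithin{equation}{section}

\title{Rigidity of low dimensional Bismut Ricci flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact Bismut Ricci flat manifolds of dimension at most $6$ whose connected isometry group is not abelian, with no assumption on its orbits. They are all locally homogeneous, and this fails in every higher dimension. In dimension $5$, those with non-flat Bismut connection are covered by the homogeneous examples of Podest\`a and Raffero. Moreover, we prove that these examples are isolated, up to scaling and diffeomorphisms, among all Bismut Ricci flat pairs on $S^3\times S^2$. Exactly two of them have non-trivial infinitesimal deformations, which are obstructed at second order.
\end{abstract}

\maketitle

\section{Introduction}
A Riemannian metric $g$ and a closed $3$-form $H$ on a manifold $\M$ determine two metric connections with torsion $\pm H$, namely
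\[
g(\nabla^\pm_XY,Z)=g(\nabla^g_XY,Z)\pm\frac12H(X,Y,Z).
\]
One calls $\nabla^+$ the {\em Bismut connection}, and says that $(g,H)$ is a {\em Bismut Ricci flat pair} ({\em BRF pair}) when the Ricci tensor of $\nabla^+$ is zero. This amounts to
\begin{equation}\label{BRF}
\Ric_g=\frac14H^2,\qquad \delta_gH=0,
\end{equation}
where $H^2(X,Y)=\sum_{i,j}H(X,e_i,e_j)H(Y,e_i,e_j)$ in an orthonormal frame. These equations describe the stationary points of the generalized Ricci flow \cite{FS}, and they force $|H|$ to be constant \cite{Lee1}. They are preserved by diffeomorphisms and by $(g,H)\mapsto(cg,\pm cH)$, $c>0$. Pairs related in this way will be called {\em equivalent}.

On a compact manifold of dimension at most $4$, every BRF pair has flat Bismut connection, see \cite[Prop.~3.1]{PR1}. Podest\`a and Raffero \cite{PR1} showed that this is no longer so in dimension $5$. They found an invariant non-flat BRF pair $(g_o,H_o)$ on each of the spaces
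\[
\M_{p,q}=(\SU(2)\times\SU(2))/\K_{p,q}\cong S^3\times S^2,
\]
where $\K_{p,q}$ is the circle with coprime weights $p\geq q\geq1$. They also proved that a compact homogeneous BRF $5$-manifold is finitely covered by a Lie group or by some $\M_{p,q}$, and that among {\em invariant} pairs $(g_o,H_o)$ is unique up to multiples if $p\neq q$, and locally unique if $p=q$. The same geometries occur in the physics literature as conformal sigma models \cite{GMM,PT}.

Since then, homogeneous examples have been obtained on quotients of $\G\times\G$ associated with inner symmetric spaces \cite{PR2} and on many quotients of groups with two simple factors \cite{LW}. Left-invariant pairs on compact Lie groups are studied in \cite{FLS,CYCN}; by \cite{CYCN}, on a simple group they are all standard. These works assume a transitive symmetry group. Other rigidity results in dimensions $5$ and $6$ assume a compatible almost contact or Hermitian structure \cite{BFFG,ALL}. We are interested in what the equations \eqref{BRF} imply by themselves.

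\begin{question}
Is every BRF pair with $H\neq0$ on a compact $5$-manifold locally homogeneous?
\end{question}

In this paper, we prove that the answer is affirmative in two situations. After a general result on Killing fields in Section \ref{SecKilling}, we classify in Theorem \ref{class} the compact BRF manifolds of dimension $n\leq6$ having {\em two non-commuting Killing fields}. Either the Bismut connection is flat, or the universal cover is $\M_{p,q}\times\R^{n-5}$, or it belongs to an explicit family of left-invariant pairs on $S^3\times S^3$. Thus homogeneity, which is a hypothesis in \cite{PR1}, becomes part of the conclusion, and the bound $n\leq 6$ is optimal for this. It follows that every compact BRF manifold of cohomogeneity one in these dimensions is locally homogeneous.

In Section \ref{SecRigid} we assume {\em no symmetry at all}. Theorem \ref{rigid} states that, for every $(p,q)$, any BRF pair sufficiently close to $(g_o,H_o)$ is equivalent to it. This is not a consequence of infinitesimal rigidity alone, since $\M_{1,1}$ and $\M_{2,1}$ do have non-invariant infinitesimal deformations.

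We do not settle the Question completely. By our results, a counterexample must have abelian connected isometry group, and it cannot be joined to a homogeneous example through BRF pairs with $H\neq0$, see Corollary \ref{clopen}.

\medskip

{\bf Notation.} Manifolds are connected. We write $R^\pm$ for the curvature of $\nabla^\pm$ and put $\Ric^\pm(Y,X)=\tr(Z\mapsto R^\pm(Z,Y)X)$. The endomorphism $Z\mapsto\nabla^\pm_ZX$ is denoted by $\nabla^\pm X$, and $\Delta=\dv\mathrm{grad}$ on functions. The universal cover of $\M$ is $\widetilde\M$.

\section{Killing fields of compact Bismut Ricci flat manifolds}\label{SecKilling}
The two connections are related by
\begin{gather}
\nabla^+_XY-\nabla^-_YX=[X,Y],\label{mixed}\\
g(R^-(X,Y)Z,W)=g(R^+(Z,W)X,Y).\label{pair}
\end{gather}
The second identity uses $dH=0$, see \cite{Bis} or \cite[Ch.~3]{FS}. It gives $\Ric^-(X,Y)=\Ric^+(Y,X)$.

A vector field $V$ is $\nabla^\pm$-parallel if and only if it is Killing and $dV^\flat=\pm\imath_VH$. Such a field preserves $H$, hence both connections. The $\nabla^\pm$-parallel fields therefore form a Lie algebra $\gp_\pm$, on which $g$ induces an ad-invariant inner product, and
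\begin{equation}\label{brackets}
[V,V']^\flat=\mp H(V,V',\cdot)\quad\text{for }V,V'\in\gp_\pm,\qquad [\gp_+,\gp_-]=0.
\end{equation}

We shall use two further identities. The first is the classical form of the expression for the generalized Ricci tensor given by \v Severa and Valach \cite{SV}.

\begin{lemma}
Let $u,v$ be vector fields, $X=u+v$ and $\vartheta=(u-v)^\flat$. Then
\begin{gather}
\Ric^+(v,u)=\dv(\nabla^+_vu)-v(\dv u)-\tr(\nabla^+u\circ\nabla^-v),\label{ricci}\\
g(\nabla^+_Yu,Z)+g(\nabla^-_Zv,Y)=\tfrac12\left(\mathcal L_Xg+\imath_XH-d\vartheta\right)(Z,Y).\label{gauge}
\end{gather}
\end{lemma}
\begin{proof}
Let $N=\nabla^+u$, so that $\tr N=\dv u$. By \eqref{mixed},
\[
R^+(Z,v)u=\nabla^+_Z(Nv)-(\nabla^+_vN)Z-N(\nabla^-_Zv),
\]
and the trace over $Z$ is \eqref{ricci}. Identity \eqref{gauge} follows by inserting the definition of $\nabla^\pm$.
\end{proof}

The next result is a geometric counterpart of a principle familiar to physicists: the conserved currents of a compact two-dimensional conformal field theory split into chiral parts.

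\begin{proposition}\label{split}
Let $(g,H)$ be a BRF pair on a compact manifold, and let $\mathfrak i$ be the Lie algebra of Killing fields of $g$. Then $[\mathfrak i,\mathfrak i]\subseteq\gp_++\gp_-$. If $\mathfrak i$ is not abelian, then one of $\gp_+,\gp_-$ contains a copy of $\su(2)$.
\end{proposition}
\begin{proof}
Killing fields preserve the harmonic form $H$, so $\imath_{[Y,Z]}H=d\,\imath_Y\imath_ZH$ for $Y,Z\in\mathfrak i$. Given $X\in[\mathfrak i,\mathfrak i]$, we can then write $\imath_XH=d\vartheta$ with $\delta_g\vartheta=0$. The fields $u=\frac12(X+\vartheta^\sharp)$ and $v=\frac12(X-\vartheta^\sharp)$ are divergence free, and \eqref{gauge} says that $\nabla^-v$ is minus the transpose of $\nabla^+u$. Integrating \eqref{ricci}, we get $\int_\M|\nabla^+u|^2=0$. Hence $u\in\gp_+$ and $v\in\gp_-$.

If the compact Lie algebra $\mathfrak i$ is not abelian, neither is $[\mathfrak i,\mathfrak i]$. By \eqref{brackets}, one of the compact Lie algebras $\gp_\pm$ is then not abelian.
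\end{proof}

\section{BRF pairs with non-abelian symmetry in dimension at most $6$}\label{SecClass}
We first describe the models. Let $\G=\SU(2)\times\SU(2)$ and let $p,q$ be positive real numbers. Choose left-invariant frames $(B_4,B_5,Z_1)$ on the first factor and $(A_4,A_5,Z_2)$ on the second one such that
\[
[B_4,B_5]=pZ_1,\qquad [A_4,A_5]=qZ_2,
\]
together with the cyclic permutations of these relations. Let $Q$ be the bi-invariant metric making the six fields orthonormal, and let $z^i=Q(Z_i,\cdot)$. For $0<\tau\leq1$, we set
\begin{equation}\label{models}
\begin{split}
g_\tau&=Q+\tau(z^1\otimes z^2+z^2\otimes z^1),\\
H_\tau&=-(z^1+\tau z^2)\wedge dz^1+(z^2+\tau z^1)\wedge dz^2.
\end{split}
\end{equation}
The form $H_\tau$ is closed, and $g_\tau$ is a metric on $\G$ when $\tau<1$. When $\tau=1$, we take $p\geq q$ to be coprime integers. Then $Z_1-Z_2$ generates the circle $\K_{p,q}$, up to conjugation, and $(g_1,H_1)$ descends to $\M_{p,q}$. Evaluating it on the basis used in \cite[Sect.~3]{PR1}, one sees that it is a constant multiple of $(g_o,H_o)$. The pairs \eqref{models} correspond to the coupling of two Wess--Zumino--Witten models through a pair of currents, cf.~\cite{GMM,PT}, and we claim no novelty for them.

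\begin{lemma}\label{modelsBRF}
The pairs \eqref{models} are BRF pairs. The right-invariant fields of the first factor are $\nabla^+$-parallel, and those of the second factor are $\nabla^-$-parallel.
\end{lemma}
\begin{proof}
Let $X$ be right-invariant on the first factor and let $x=z^1(X)$. Then $X$ is Killing, and
\[
X^\flat=Q(X,\cdot)+\tau xz^2,\qquad d(Q(X,\cdot))=-\imath_X(z^1\wedge dz^1),\qquad dx=-\imath_Xdz^1.
\]
Hence $dX^\flat=\imath_XH_\tau$. Exchanging the factors reverses the sign of $H_\tau$, so the right-invariant fields $Y$ of the second factor are $\nabla^-$-parallel.

It follows that $\Ric^+(\cdot,X)=0=\Ric^+(Y,\cdot)$. Invariance under left translations and under the flows of $Z_1,Z_2$ now gives $\Ric^+=c\,z^1\otimes z^2$ for a constant $c$. If $\tau=1$, this tensor annihilates $Z_1-Z_2$, so $c=0$. If $\tau<1$, then $H_\tau$ is pointwise orthogonal to $d(z^1\wedge z^2)$. As the skew-symmetric part of $\Ric^+$ is a multiple of $\delta_{g_\tau} H_\tau$, we again get $c=0$.
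\end{proof}

\begin{theorem}\label{class}
Let $(g,H)$ be a BRF pair on a compact manifold $\M$ of dimension $n\leq6$, and suppose that the Lie algebra of Killing fields of $g$ is not abelian. Then, up to equivalence, one of the following holds:
\begin{enumerate}[i$)$]
\item the Bismut connection is flat, so that $\widetilde\M$ is a Lie group with a bi-invariant metric;
\item $n\in\{5,6\}$ and $\widetilde\M$ is the product of some $(\M_{p,q},g_1,H_1)$ and $\R^{n-5}$;
\item $n=6$ and $\widetilde\M=(\SU(2)\times\SU(2),g_\tau,H_\tau)$, for some $p,q>0$ and $0<\tau<1$.
\end{enumerate}
In particular, $\widetilde\M$ is homogeneous.
\end{theorem}

We shall reduce the equations along three parallel fields and apply the maximum principle to the determinant of the curvature of the reduction. For the reduction along a single Bismut-parallel field, see \cite{KS}. The argument rests on the following inequality.

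\begin{lemma}\label{algebra}
Let $m\in\R^3$ and let $S^j_{ki}=S^j_{ik}$, $1\leq i,j,k\leq3$, be real numbers. Then
\[
\Sigma(m,S)\coloneqq\sum_{i,j,k}m_im_jS^j_{ki}S^i_{kj}\geq-\frac13|m|^2|S|^2.
\]
If $m_1=m_2=m_3\neq0$, equality holds only for $S=0$.
\end{lemma}
\begin{proof}
Assume $|m|=1$. The terms with $i=j=k$ are non-negative. For an ordered pair $i\neq j$, the entries $u=S^i_{ij}$ and $v=S^j_{ii}$ contribute
\[
\left(m_i^2+\tfrac23\right)u^2+2m_im_juv+\tfrac13v^2
\]
to $\Sigma+\frac13|S|^2$. This is non-negative, because
\[
\tfrac13\left(m_i^2+\tfrac23\right)-m_i^2m_j^2\geq\tfrac13\left(m_i^2+\tfrac23\right)-m_i^2(1-m_i^2)=\left(m_i^2-\tfrac13\right)^2+\tfrac19.
\]
The remaining entries $t=(S^1_{23},S^2_{31},S^3_{12})$ contribute $\sum_{i\neq j}m_im_jt_it_j+\frac23|t|^2$. The symmetric matrix with zero diagonal and off-diagonal entries $m_im_j$ has squared norm at most $\frac23$. Being traceless, it has eigenvalues whose squares are at most $\frac23\cdot\frac23$. So this contribution is non-negative as well.

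If the $m_i$ coincide, then $\Sigma+\frac13|S|^2=\frac16\sum(S^j_{ki}+S^i_{kj})^2$. A tensor that is symmetric in $k,i$ and skew-symmetric in $i,j$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
We first assume $n=6$. We may suppose $\M$ oriented, and we write $\nabla=\nabla^+$, $R=R^+$. By Proposition \ref{split}, after possibly changing the sign of $H$, there are orthonormal $\nabla$-parallel fields $V_1,V_2,V_3$ with
\[
[V_a,V_b]=-\kappa\sum_c\epsilon_{abc}V_c,\qquad\kappa>0.
\]
Let $\cV$ be their span and $\cD=\cV^\perp$. The bundle $\cD$ is $\nabla$-parallel, oriented and of rank $3$, so it has a parallel volume form $\Omega$ and a parallel cross product. Let $\theta^a=V_a^\flat$. By \eqref{brackets},
\begin{equation}\label{Hdec}
H=\kappa\,\theta^1\wedge\theta^2\wedge\theta^3+\sum_a\theta^a\wedge\imath_{\phi_a}\Omega+\mu\,\Omega,
\end{equation}
for some sections $\phi_a$ of $\cD$ and some function $\mu$. We introduce the functions
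\[
s=\sum_a|\phi_a|^2,\qquad\sigma=\sum_{a<b}|\phi_a\times\phi_b|^2,\qquad J=\Omega(\phi_1,\phi_2,\phi_3).
\]
They are constant along $\cV$, since the flows of the $V_a$ preserve $(g,H)$ and rotate $(V_1,V_2,V_3)$. As $s,\sigma,J^2$ are the elementary symmetric functions of the eigenvalues of the matrix $g(\phi_a,\phi_b)$, we have
\begin{equation}\label{newton}
\sigma^2\geq3sJ^2.
\end{equation}

\smallskip\noindent
{\bf Step 1: the reduced equations.}
Let $(e_1,e_2,e_3)$ be an oriented orthonormal frame of $\cD$. For a section $X$ of $\cD$, \eqref{Hdec} gives $\nabla_{V_a}X=[V_a,X]+\phi_a\times X$. Since $V_a$ preserves $H$ and $\nabla$, it follows that
\begin{equation}\label{vertical}
\nabla_{V_a}\phi_b=\phi_a\times\phi_b-\kappa\sum_c\epsilon_{abc}\phi_c,\qquad R(Y,V_a)X=(\nabla_Y\phi_a)\times X,
\end{equation}
for all $Y\in T\M$. The curvature endomorphisms vanish on $\cV$ and take values in $\cD$, so only the $e_i$ enter the Ricci contraction. In dimension $3$, the Ricci contraction is injective on $\Lambda^2\otimes\Lambda^2$. Hence the vanishing of $\Ric^+$ on $\cD\times\cD$ gives
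\begin{equation}\label{horflat}
R(\cD,\cD)=0.
\end{equation}
Put $S^a_{ki}=g(\nabla_{e_k}\phi_a,e_i)$. The equation $\Ric^+(V_a,\cdot)=0$ reads $\sum_ie_i\times\nabla_{e_i}\phi_a=0$, so each $S^a$ is symmetric. The torsion of $\nabla$ satisfies
\[
T(e_i,e_j)=\mu\,e_i\times e_j+\sum_bg(\phi_b,e_i\times e_j)V_b.
\]
Evaluating $d\,\imath_{V_a}H=0$ on $(e_1,e_2,e_3)$, we see that $S^a$ is also traceless.

By \eqref{horflat}, the second Bianchi identity on $(e_1,e_2,e_3)$ reduces to $\sum_bR(V_b,\phi_b)=0$, that is, $\sum_b\nabla_{\phi_b}\phi_b=0$. As the $S^b$ are symmetric, $s$ is constant. So is $\mu$, because $|H|$ is constant. If $s=0$, then $R=0$ and we are in case i). From now on $s>0$.

Let $\Delta_\cD=\sum_i\nabla^2_{e_i,e_i}$, which agrees with $\Delta$ on functions constant along $\cV$. We use the properties of $S^a$, equation \eqref{horflat} and the identity $\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)-\nabla_{T(X,Y)}$ to get
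\[
g(\Delta_\cD\phi_a,e_j)=\sum_ig(\nabla^2_{e_i,e_j}\phi_a,e_i)=-\sum_ig(\nabla_{T(e_i,e_j)}\phi_a,e_i)=-\sum_bg(\phi_b\times\nabla_{V_b}\phi_a,e_j).
\]
By \eqref{vertical}, this means
\begin{equation}\label{laplace}
\Delta_\cD\phi_a=s\phi_a-\sum_bg(\phi_a,\phi_b)\phi_b-\kappa\sum_{b,c}\epsilon_{abc}\,\phi_b\times\phi_c.
\end{equation}
The equation $\Delta s=0$ then becomes the pointwise identity
\begin{equation}\label{bochner}
|S|^2+2\sigma=6\kappa J.
\end{equation}

From \eqref{newton} and \eqref{bochner} we get $|S|^2\leq6\kappa\sigma/\sqrt{3s}$. Therefore $|d\sigma|\leq C\sqrt\sigma\,|S|\leq C'\sigma$, for some constants $C,C'$. By Gronwall's inequality along curves, $\sigma$ vanishes either nowhere or identically.

\smallskip\noindent
{\bf Step 2: the case $\sigma>0$.}
Here $J>0$ by \eqref{bochner}. At a given point, we can rotate the $V_a$ by a constant matrix and choose the $e_i$ so that $\phi_a=\lambda_ae_a$ with $\lambda_a>0$. Let $m_a=1/\lambda_a$, so that $|m|^2=\sigma/J^2$. Differentiating the determinant twice, and using \eqref{laplace}, Lemma \ref{algebra}, \eqref{bochner} and \eqref{newton}, we obtain
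\[
\begin{split}
\Delta\log J&=\sum_am_a\,g(\Delta_\cD\phi_a,e_a)-\Sigma(m,S)=2s-\frac{2\kappa\sigma}J-\Sigma(m,S)\\
&\leq2s-\frac{2\kappa\sigma}J+\frac{\sigma}{3J^2}(6\kappa J-2\sigma)=2s-\frac{2\sigma^2}{3J^2}\leq0.
\end{split}
\]
Since $\M$ is compact, equality holds throughout. Equality in \eqref{newton} gives $\lambda_1=\lambda_2=\lambda_3$. Then Lemma \ref{algebra} gives $S=0$, and \eqref{bochner} gives $\lambda_a=\kappa$. By \eqref{vertical} and \eqref{horflat}, the $\phi_a$ are parallel and $R=0$. This is case i).

\smallskip\noindent
{\bf Step 3: the case $\sigma=0$.}
Now $J=0$ and $S=0$. On $\widetilde\M$ we can write $\phi_a=\lambda n_a\zeta$, where $\lambda=\sqrt s$, $\zeta$ is a unit section of $\cD$ and $\sum_an_a^2=1$. By $S=0$ and \eqref{vertical},
\begin{equation}\label{dn}
\nabla\zeta=0,\qquad dn_b=-\kappa\sum_{a,c}\epsilon_{abc}n_c\theta^a.
\end{equation}
Setting $\xi=\sum_an_aV_a$, we have
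\begin{equation}\label{Hrank}
H=\kappa\,\theta^1\wedge\theta^2\wedge\theta^3+(\lambda\xi+\mu\zeta)^\flat\wedge\imath_\zeta\Omega.
\end{equation}

We claim that $\cD'=\cD\oplus\R\xi$ is $\nabla^-$-parallel and flat. Let $u=\sum_au_aV_a$ be a section of its orthogonal complement. Then $\imath_uH=\kappa\,\imath_u(\theta^1\wedge\theta^2\wedge\theta^3)$, so
\[
\nabla^-_Yu=\sum_aY(u_a)V_a-H(Y,u,\cdot)^\sharp
\]
lies in $\cV$. Its $\xi$-component is $-\sum_au_aY(n_a)-H(Y,u,\xi)$, which vanishes by \eqref{dn}. Thus $\cD'$ is $\nabla^-$-parallel. Moreover, $\nabla_Z\phi_a=0$ for $Z\in\cD'$, so $R(Z,\cdot)=0$ by \eqref{vertical} and \eqref{horflat}. By \eqref{pair}, $R^-$ annihilates $\cD'$, and the claim follows.

The bundle $\cD'$ is therefore spanned by global $\nabla^-$-parallel fields. By \eqref{brackets} and \eqref{Hrank}, they form a Lie algebra isomorphic to $\su(2)\oplus\R$, whose simple ideal spans
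\[
\mathcal W=(\cD\cap\zeta^\perp)\oplus\R(\lambda\xi+\mu\zeta).
\]
This ideal commutes with the $V_a$. As $\widetilde\M$ is complete, we obtain an action of $\G=\SU(2)\times\SU(2)$ preserving $(g,H)$, with orbits tangent to $\cV+\mathcal W$.

Fix $o\in\widetilde\M$. The invariant inner products on the two copies of $\su(2)$ determine $Q$, $p$ and $q$. Choose $Z_1$ and $Z_2$ so that the orbit map sends their values at the identity to $\xi_o$ and to the unit vector in the direction of $(\lambda\xi+\mu\zeta)_o$. Then $g$ pulls back to $g_\tau$, with
\[
\tau=\lambda/\sqrt{\lambda^2+\mu^2}.
\]
Among any three fields taken from the two copies of $\su(2)$, two lie in the same copy. Hence \eqref{brackets} determines the pull-back of $H$, which equals $H_\tau$ by the computation in Lemma \ref{modelsBRF}.

If $\mu\neq0$, then $\tau<1$ and the orbit map is a covering, hence a diffeomorphism. This is case iii). If $\mu=0$, then $\imath_\zeta H=0$, so $\zeta$ is $\nabla^g$-parallel and $\widetilde\M=\mathrm N\times\R$, with $H$ pulled back from $\mathrm N$. The group $\G$ is transitive on the simply connected manifold $\mathrm N$, so the isotropy group is a circle, generated by $Z_1-Z_2$. Thus $p/q$ is rational. After rescaling, and possibly exchanging the factors and the sign of $H$, we are in case ii).

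Finally, if $n<6$, we apply the above to $\M\times\T^{6-n}$. Case iii) cannot occur. Since $\M_{p,q}$ has no non-zero $\nabla^g$-parallel field, case ii) forces $n=5$ and $\widetilde\M=\M_{p,q}$.
\end{proof}

\begin{corollary}
Every compact BRF manifold of dimension $n\leq6$ with an isometric action of cohomogeneity one is as in i$)$, ii$)$ or iii$)$ above.
\end{corollary}
\begin{proof}
The only case left is that of an effective action of a torus $\T^{n-1}$, with $n\geq4$. If the orbit space is a circle, then $\M$ is a torus. Otherwise there are two non-principal isotropy groups $\K_\pm$, of dimension at most one, and $\M$ maps equivariantly onto $\T^{n-1}/\K_+\K_-$. In both cases $b_1(\M)\geq n-3$. By \eqref{BRF} and Bochner's formula, harmonic $1$-forms are parallel and their dual fields annihilate $H$. So $\M$ is locally the product of a Euclidean space and a BRF $3$-manifold, and the Bismut connection is flat.
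\end{proof}

\begin{remark}
The bound on the dimension in Theorem \ref{class} is optimal. For $n\geq7$, the product of the Bismut flat $S^3$, a Ricci flat K3 surface and a flat $\T^{n-7}$ is not locally homogeneous. The theorem does not extend to steady generalized Ricci solitons either, since \cite{PR3} gives inhomogeneous ones on $S^3\times S^3$ with $\SU(2)$-symmetry.
\end{remark}

\begin{remark}
A non-flat metric connection in dimension $5$ has at most three independent parallel fields. By Proposition \ref{split}, the semisimple part of the Killing algebra of $(\M_{p,q},g_1)$ is thus the Lie algebra of $\G$. Consequently, different $(p,q)$ give inequivalent pairs, and every $\G$-invariant BRF pair on $\M_{p,q}$ is equivalent to $(g_1,H_1)$. This includes the case $p=q=1$, for which \cite{PR1} gives a local statement.
\end{remark}

\section{The rigidity of the BRF pair on $\M_{p,q}$}\label{SecRigid}
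In this section, $\M=\M_{p,q}$ and $(g,H)=(g_1,H_1)$. The pairs to be compared with $(g,H)$ are arbitrary.

\begin{theorem}\label{rigid}
For all coprime $p\geq q\geq1$, the pair $(g,H)$ has a $C^\infty$-neighborhood in which every BRF pair is of the form $(c\,\psi^*g,c\,\psi^*H)$, with $c>0$ and $\psi$ a diffeomorphism of $\M$.
\end{theorem}

We follow the usual scheme for the rigidity of Einstein metrics: a slice, the kernel of the linearization, and a second order obstruction. Lee \cite{Lee1,Lee2} developed it for generalized Ricci solitons and applied it to Bismut flat manifolds. The formulas needed here are derived below.

\subsection{The equations near $(g,H)$}
Let $X_1,X_2,X_3$ and $Y_1,Y_2,Y_3$ be $Q$-orthonormal right-invariant frames on the first and on the second factor of $\G$, and put $A_a=X_a$, $B_b=Y_b$. We sum over repeated indices, with
\[
i,j,k,\alpha,\beta,\gamma\in\{1,\dots,5\},\qquad a,b\in\{1,2,3\},\qquad r,s\in\{4,5\}.
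\]
All these fields preserve the Haar measure, and
\begin{equation}\label{frames}
\begin{gathered}
[A_i,B_\alpha]=0,\qquad A_i\otimes A_i+Z_2\otimes Z_2=B_\alpha\otimes B_\alpha+Z_1\otimes Z_1=Q^{-1},\\
[A_i,A_j]=t_{ijk}A_k+c_{ij}Z_2,\qquad[B_\alpha,B_\beta]=\bar t_{\alpha\beta\gamma}B_\gamma+\bar c_{\alpha\beta}Z_1.
\end{gathered}
\end{equation}
The constants $t,\bar t$ are totally skew-symmetric and vanish unless all indices are at most $3$. The only non-zero entries of $c,\bar c$ are $c_{45}=-c_{54}=q$ and $\bar c_{45}=-\bar c_{54}=p$.

The $A_i$ span $\ker z^2$ and the $B_\alpha$ span $\ker z^1$. On both distributions $g_1=Q$, so at every point both families project to orthonormal bases of $T\M$. We can thus represent vector fields on $\M$ by $\K_{p,q}$-invariant fields $u=u_iA_i$ or $v=v_\alpha B_\alpha$, and a $2$-tensor $h$ by the functions $h_{i\alpha}=h(A_i,B_\alpha)$ on $\G$. The invariance conditions for $u$ and $h$ are
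\begin{equation}\label{equiv}
(Z_1-Z_2)u_i=-c_{ij}u_j,\qquad Z_1h_{i\alpha}-\bar c_{\alpha\beta}h_{i\beta}=Z_2h_{i\alpha}-c_{ij}h_{j\alpha}\eqqcolon(\hat Zh)_{i\alpha}.
\end{equation}
In these terms,
\begin{equation}\label{conn}
\nabla^+_vu=v_\alpha(B_\alpha u_i)A_i,\qquad\nabla^-_uv=u_i(A_iv_\alpha)B_\alpha.
\end{equation}
Indeed, the right hand sides define metric connections satisfying \eqref{mixed}, so they equal $\nabla^g\pm\frac12g^{-1}H'$ for some $3$-form $H'$. The $X_a$ are parallel for the first and the $Y_b$ for the second. These fields span $T\M$, so Lemma \ref{modelsBRF} gives $H'=H$.

We parametrize nearby pairs by generalized metrics, see \cite[Ch.~2, 3]{FS}. Endow $T\M\oplus T^*\M$ with the pairing and the bracket
\[
\langle X+\vartheta,X+\vartheta\rangle=\vartheta(X),\qquad[X+\vartheta,Y+\omega]=[X,Y]+\mathcal L_X\omega-\imath_Yd\vartheta+H(X,Y,\cdot).
\]
A metric $g'$ and a $2$-form $\mathsf b$ correspond to the orthogonal splitting into the subbundles $E'_\pm$ consisting of the elements $X^\pm=X+\imath_X\mathsf b\pm g'(X,\cdot)$. By the Koszul formula, the connections of the pair $(g',H+d\mathsf b)$ are given by
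\begin{equation}\label{hitchin}
g'(\nabla'^\pm_XY,Z)=\pm\langle[X^\mp,Y^\pm],Z^\pm\rangle.
\end{equation}

The subbundles $E_\pm$ associated with $(g,0)$ have the bases $e_i=A_i+A_i^\flat$ and $f_\alpha=B_\alpha-B_\alpha^\flat$. For a section $\sigma=u_ie_i+v_\alpha f_\alpha$, let $D_\sigma$ be the operator that differentiates the components of a section along $u_iA_i+v_\alpha B_\alpha$. It is compatible with the pairing, so
\begin{equation}\label{torsion}
\langle[\sigma_1,\sigma_2],\sigma_3\rangle=\mathcal T(\sigma_1,\sigma_2,\sigma_3)+\langle D_{\sigma_1}\sigma_2-D_{\sigma_2}\sigma_1,\sigma_3\rangle+\langle D_{\sigma_3}\sigma_1,\sigma_2\rangle
\end{equation}
for a totally skew-symmetric tensor $\mathcal T$; up to sign, this is Gualtieri's torsion \cite{Gua}. The components of $\mathcal T$ involving both $E_+$ and $E_-$ vanish, by \eqref{conn} and \eqref{hitchin}. Taking $\sigma_1=e_a$ or $f_b$, which are $D$-parallel, and projecting $[\sigma_1,\sigma_2]$ to $T\M$, we find $\mathcal T(e_i,e_j,e_k)=t_{ijk}$ and $\mathcal T(f_\alpha,f_\beta,f_\gamma)=-\bar t_{\alpha\beta\gamma}$.

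Given a $2$-tensor $h$, let $\mathsf h$ be the skew-symmetric endomorphism with $\mathsf he_i=h_{i\alpha}f_\alpha$ and $\mathsf hf_\alpha=h_{i\alpha}e_i$, and let $U=\exp\mathsf h$. The splittings $E'_\pm=UE_\pm$ parametrize all $(g',\mathsf b)$ near $(g,0)$, and
\begin{equation}\label{hfirst}
h=-\tfrac12(g'-g+\mathsf b)+O(2),
\end{equation}
where $O(k)$ denotes terms of order at least $k$ in $h$ and its derivatives. The elements $Ue_i$ and $Uf_\alpha$ correspond to vector fields
\[
A'_i=A_i+h_{i\alpha}B_\alpha+\tfrac12h_{i\alpha}h_{j\alpha}A_j+O(3),\qquad B'_\alpha=B_\alpha+h_{i\alpha}A_i+O(2)
\]
on $\G$, which project to $g'$-orthonormal bases. Hence $dV_{g'}=e^wdV_g$, where
\begin{equation}\label{w}
w=-\tr h-\tfrac12|h|^2+\tfrac12h_{i\alpha}h_{j\beta}\,g(B_\alpha,A_j)\,g(B_\beta,A_i)+O(3)
\end{equation}
and $\tr h=h_{i\alpha}g(A_i,B_\alpha)$. For $u'=u_iA'_i$ and $v'=v_\alpha B'_\alpha$, formulas \eqref{hitchin} and \eqref{torsion} give
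\[
\nabla'^+_{v'}u'=v_\alpha(B'_\alpha u_j+u_iP_{\alpha ij})A'_j,\qquad\nabla'^-_{u'}v'=u_i(A'_iv_\beta+v_\alpha\bar P_{i\alpha\beta})B'_\beta.
\]
Here, with $\Theta=U^{-1}dU=d\mathsf h-\frac12[\mathsf h,d\mathsf h]+O(3)$,
\[
P_{\alpha ij}=\mathcal T(Uf_\alpha,Ue_i,Ue_j)+\langle\Theta(B'_\alpha)e_i,e_j\rangle-\langle\Theta(A'_i)f_\alpha,e_j\rangle+\langle\Theta(A'_j)f_\alpha,e_i\rangle,
\]
and similarly for $\bar P$. Explicitly,
\begin{equation}\label{P}
\begin{split}
P_{\alpha ij}&=A'_jh_{i\alpha}-A'_ih_{j\alpha}+t_{kij}h_{k\alpha}\\
&\quad+\tfrac12(h_{i\beta}B_\alpha h_{j\beta}-h_{j\beta}B_\alpha h_{i\beta})-\bar t_{\alpha\beta\gamma}h_{i\beta}h_{j\gamma}+O(3),\\
\bar P_{i\alpha\beta}&=B_\beta h_{i\alpha}-B_\alpha h_{i\beta}+\bar t_{\gamma\alpha\beta}h_{i\gamma}+O(2).
\end{split}
\end{equation}

Let $\cE(h)_{i\alpha}=\Ric'^+(B'_\alpha,A'_i)$, so that the BRF condition is $\cE(h)=0$. The $g'$-divergence of a field on $\M$ equals the divergence $\dv'$ of any invariant lift with respect to $e^w$ times the Haar measure. Inserting the above expressions into \eqref{ricci}, we obtain
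\begin{equation}\label{E}
u_i\,\cE(h)_{i\alpha}=u_i\left(\dv'(P_{\alpha ij}A'_j)-B'_\alpha\dv'A'_i-P_{\beta ij}\bar P_{j\alpha\beta}\right)+W_{i\alpha}u_i,
\end{equation}
where $W_{i\alpha}$ is the vector field $[A'_i,B'_\alpha]+P_{\alpha ij}A'_j-\bar P_{i\alpha\beta}B'_\beta$. Since $\cE(h)_{i\alpha}=\Ric'^-(A'_i,B'_\alpha)$, each formula has a counterpart in which the two factors of $\G$ are exchanged.

\subsection{Infinitesimal deformations}
We say that $h$ is {\em divergence free} if
\[
A_ih_{i\alpha}=0,\qquad B_\alpha h_{i\alpha}=0.
\]
By \eqref{gauge}, \eqref{conn} and \eqref{hfirst}, this means that $h$ is $L^2$-orthogonal to the trivial deformations $\dot g=\mathcal L_Xg$, $\dot{\mathsf b}=\imath_XH-d\vartheta$. Indeed, these form the image of the operator $\mathcal K(u,v)_{i\alpha}=B_\alpha u_i+A_iv_\alpha$.

\begin{lemma}\label{linear}
On divergence free tensors, the linear part of $\cE$ coincides with the elliptic operator
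\[
(\cE_1h)_{i\alpha}=(Lh)_{i\alpha}+A_iB_\alpha\tr h,\qquad L=\Delta_Q-\hat Z^2,
\]
where the Laplacian $\Delta_Q$ of $\G$ acts on each component.
\end{lemma}
\begin{proof}
We compute modulo $O(2)$. We have $\dv'A'_i=A_iw=-A_i\tr h$. By \eqref{frames} and \eqref{P},
\[
A_jP_{\alpha ij}=A_jA_jh_{i\alpha}+[A_i,A_j]h_{j\alpha}+t_{kij}A_jh_{k\alpha}=(\Delta_Q-Z_2^2)h_{i\alpha}+c_{ij}Z_2h_{j\alpha},
\]
and
\[
W_{i\alpha}=(A_jh_{i\alpha})A_j-(B_\beta h_{i\alpha})B_\beta+c_{ij}h_{j\alpha}Z_2-\bar c_{\alpha\beta}h_{i\beta}Z_1=(\hat Zh)_{i\alpha}(Z_1-Z_2).
\]
By \eqref{equiv}, $W_{i\alpha}u_i=u_ic_{ij}(\hat Zh)_{j\alpha}$. The formula follows from $\hat Z=Z_2-c$. Up to sign, the symbol of $\cE_1$ is $h\mapsto|\zeta|^2h+(\tr h)\,\zeta\otimes\zeta$, which is invertible for $\zeta\neq0$.
\end{proof}

On the components $h_{a\alpha}$, the operator $L$ acts as $A_jA_j$, which commutes with the $B_\beta$. On the components $h_{ib}$, it acts as $B_\beta B_\beta$. On functions on $\M$, both of these operators equal $\Delta$.

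Let $\mathcal F_{j_1,j_2}$ be the space of complex functions in the Peter--Weyl component of spin $(j_1,j_2)$ such that $Z_1\varphi=-\ii pj_1\varphi$ and $Z_2\varphi=-\ii qj_2\varphi$. These weights are extremal, so
\begin{equation}\label{holo}
(B_4+\ii B_5)\varphi=0=(A_4+\ii A_5)\varphi.
\end{equation}
With $\mathsf n=(0,0,0,1,\ii)$, we put $(h_\varphi)_{i\alpha}=\mathrm{Re}(\varphi\,\mathsf n_i\mathsf n_\alpha)$. We also set
\[
\Lambda(j_1,j_2)=p^2j_1(j_1+1)+q^2j_2(j_2+1).
\]

\begin{proposition}\label{kernel}
The space $\mathcal Z$ of divergence free solutions of $\cE_1h=0$ is zero unless $(p,q)=(1,1)$ or $(2,1)$. In these two cases, $\mathcal Z=\{h_\varphi\mid\varphi\in\mathcal F_{q/p,\,p/q}\}$.
\end{proposition}
\begin{proof}
Let $h\in\mathcal Z$. Applying $B_\alpha$ to $(\cE_1h)_{a\alpha}=0$ gives $X_a\Delta\tr h=0$, and likewise $Y_b\Delta\tr h=0$. Hence $\tr h$ is constant and $Lh=0$.

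To find $\ker L$, we complexify and diagonalize $Z_1,Z_2,c,\bar c$ on the component of spin $(j_1,j_2)$. By \eqref{equiv}, on a joint eigenvector we have $\hat Z=-\ii\nu$, with
\[
\nu=p(m_1+\epsilon_1)=q(m_2+\epsilon_2),\qquad m_k\in\{-j_k,-j_k+1,\dots,j_k\},\quad\epsilon_k\in\{0,\pm1\},
\]
and $-L=\Lambda(j_1,j_2)-\nu^2$. Up to complex conjugation, $\nu\geq0$.

If $\nu=0$, the eigenvalue vanishes only for $j_1=j_2=0$. This gives the constant matrices supported in the block $(h_{ab})$. If $0<\nu\leq\max(pj_1,qj_2)$, the eigenvalue is positive. In the remaining case, $\nu=p(j_1+1)=q(j_2+1)$, the eigenvector is $\varphi\,\mathsf n_i\mathsf n_\alpha$ with $\varphi\in\mathcal F_{j_1,j_2}$, and the eigenvalue is
\[
\nu(\nu-p)+\nu(\nu-q)-\nu^2=\nu(\nu-p-q).
\]
It vanishes precisely when $j_1=q/p$ and $j_2=p/q$. These are both in $\frac12\mathbb Z$ only for $(p,q)=(1,1)$ and $(2,1)$.

The tensors $h_\varphi$ are divergence free by \eqref{holo}, and traceless because $g(A_r,B_s)=0$. Finally, let $x_a=z^1(X_a)$ and $y_b=z^2(Y_b)$. These functions map $\M$ onto a product of unit spheres $S^2\times S^2$, and $g(X_a,Y_b)=x_ay_b$. A constant matrix $(h_{ab})$ therefore has trace $h_{ab}x_ay_b$, which is constant only if the matrix is zero.
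\end{proof}

\subsection{The second order obstruction}
Let $\cE_2$ denote the quadratic part of $\cE$.

\begin{proposition}\label{obstruction}
If $0\neq h\in\mathcal Z$, there is no divergence free tensor $\eta$ with $\cE_1\eta+\cE_2(h)=0$.
\end{proposition}
\begin{proof}
Write $h=h_\varphi$ with $\varphi\in\mathcal F=\mathcal F_{j_1,j_2}$, $j_1=q/p$, $j_2=p/q$. The function $\rho=|\varphi|^2=\frac12|h|^2$ is defined on $S^2\times S^2$. Suppose that $\eta$ exists. We expand \eqref{E} at $\varepsilon h+\varepsilon^2\eta$, taking $u=X_a$. The $u_i$ are then constant, so the last term of \eqref{E} is absent.

The only non-zero components of $h$ are the $h_{rs}$, and $g(A_r,B_s)=0$. Hence \eqref{w} and \eqref{P} give, modulo $\varepsilon^3$,
\begin{gather*}
w=\varepsilon^2w_2,\qquad w_2=-\tr\eta-\rho,\qquad\dv'A'_a=\varepsilon^2X_aw_2,\\
P_{\alpha aj}=-\varepsilon X_ah_{j\alpha}+\varepsilon^2(A_j\eta_{a\alpha}-X_a\eta_{j\alpha}+t_{kaj}\eta_{k\alpha}),
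\end{gather*}
while $\bar P_{j\alpha\beta}=\varepsilon(B_\beta h_{j\alpha}-B_\alpha h_{j\beta})$ modulo $\varepsilon^2$. The vanishing of the coefficient of $\varepsilon^2$ in \eqref{E} reads
\begin{equation}\label{second}
(L\eta)_{a\alpha}=X_aB_\alpha w_2+B_\beta(h_{j\beta}X_ah_{j\alpha})-(X_ah_{j\beta})(B_\beta h_{j\alpha}-B_\alpha h_{j\beta}).
\end{equation}

We now express the right hand side in terms of $\rho$. Let $\epsilon_{45}=-\epsilon_{54}=1$ and $\epsilon_{44}=\epsilon_{55}=0$. From $B_sx_a=Q(X_a,[B_s,Z_1])$ we get
\begin{equation}\label{Xa}
X_a=x_aZ_1+\tfrac1p\epsilon_{rs}(B_sx_a)B_r.
\end{equation}
For functions $f$ on $S^2\times S^2$, define
\[
\cX_af=j_1x_af+\tfrac1{2p^2}(B_rx_a)(B_rf),\qquad\cY_bf=j_2y_bf+\tfrac1{2q^2}(A_ry_b)(A_rf).
\]
Here $p^{-2}(B_rx_a)(B_rf)$ is the $a$-th Euclidean component of the gradient of $f$ along the first unit sphere. The field $X_a$ acts on such functions as $\pm p\,(x\times\partial_x)_a$. It follows that the sums $X_a\cX_af$ and $Y_b\cY_bf$ vanish.

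By \eqref{holo}, $\mathrm{Im}(\bar\varphi B_r\varphi)=-\frac12\epsilon_{rs}B_s\rho$. Together with \eqref{Xa} and polarization, this gives
\[
\bar\varphi_1X_a\varphi_2=\left(\tfrac12X_a-\ii p\cX_a\right)(\bar\varphi_1\varphi_2),\qquad\bar\varphi_1Y_b\varphi_2=\left(\tfrac12Y_b-\ii q\cY_b\right)(\bar\varphi_1\varphi_2),
\]
for all $\varphi_1,\varphi_2\in\mathcal F$. As $\mathcal F$ is preserved by $X_a$ and $Y_b$, we deduce
\[
\begin{split}
(X_ah_{j\beta})(Y_bh_{j\beta})&=2\,\mathrm{Re}\left(\overline{X_a\varphi}\;Y_b\varphi\right)=\tfrac12X_aY_b\rho+2pq\,\cX_a\cY_b\rho,\\
h_{js}X_ah_{jr}&=\tfrac12\delta_{rs}X_a\rho-p\,\epsilon_{rs}\cX_a\rho.
\end{split}
\]
Moreover, $B_sh_{jr}=B_rh_{js}$ by \eqref{holo}. Put $\chi=w_2+\frac12\rho$. Then \eqref{second} and its counterpart for the other factor become
\begin{equation}\label{system}
\begin{split}
(L\eta)_{ab}&=X_aY_b\chi+2pq\,\cX_a\cY_b\rho,\\
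(L\eta)_{ar}&=X_aB_r\chi-p\,\epsilon_{rs}B_s\cX_a\rho,\\
(L\eta)_{rb}&=A_rY_b\chi-q\,\epsilon_{rs}A_s\cY_b\rho.
\end{split}
\end{equation}
We have $B_\alpha(L\eta)_{a\alpha}=0$, and $\epsilon_{rs}B_rB_s=pZ_1$ annihilates functions on $S^2\times S^2$. The first two equations therefore give $X_a\Delta\chi=0$. Likewise $Y_b\Delta\chi=0$, so $\chi$ is constant. In other words,
\begin{equation}\label{constraint}
\tr\eta=-\tfrac12\rho+\mathrm{const}.
\end{equation}

Equations \eqref{system} and \eqref{constraint} are linear and $\G$-equivariant in $(\eta,\rho)$. We project them onto the isotypic component of spin $(l,m)=(2j_1,2j_2)$, and we denote the projections of $\eta$ and $\rho$ by $\hat\eta$ and $F$.

We claim that $F\neq0$. The space $\mathcal F$ consists of the restrictions to $S^3\times S^3$ of the holomorphic polynomials of bidegree $(l,m)$ on $\mathbb C^2\times\mathbb C^2$. Multiplication thus embeds $\bar{\mathcal F}\otimes\mathcal F$ equivariantly into the space of functions. As $\G$-modules $\bar{\mathcal F}\cong\mathcal F$, and the projection of $\mathcal F\otimes\mathcal F$ onto its summand of spin $(l,m)$ is the product of polynomials. This projection annihilates no non-zero decomposable tensor, which proves the claim.

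The function $F$ is the restriction of a polynomial of bidegree $(l,m)$ in $(x,y)$ that is harmonic in each variable. Its gradient along the first sphere has components $\partial_{x_a}F-lx_aF$, so $\cX_aF=\frac12\partial_{x_a}F$. Similarly, $\cY_bF=\frac12\partial_{y_b}F$ and $\cX_a\cY_bF=\frac14\partial_{x_a}\partial_{y_b}F$. On the three blocks occurring in \eqref{system}, the kernel of $L$ consists of the constant matrices $(h_{ab})$. As tensors on $\M$, these have spin $(1,1)$, whereas $(l,m)$ is $(2,2)$ or $(1,4)$. The projected system therefore has the unique solution
\[
\hat\eta_{ab}=-\frac{pq\,\partial_{x_a}\partial_{y_b}F}{2\Lambda(l-1,m-1)},\qquad
\hat\eta_{ar}=\frac{p\,\epsilon_{rs}B_s\partial_{x_a}F}{2\Lambda(l-1,m)},\qquad
\hat\eta_{rb}=\frac{q\,\epsilon_{rs}A_s\partial_{y_b}F}{2\Lambda(l,m-1)}.
\]
The block $(\hat\eta_{rs})$ does not contribute to the trace. Indeed, by \eqref{Xa},
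\[
\tr\hat\eta=x_ay_b\,\hat\eta_{ab}+\tfrac1p\epsilon_{rs}(B_sx_a)\,\hat\eta_{ar}+\tfrac1q\epsilon_{rs}(A_sy_b)\,\hat\eta_{rb}.
\]
Harmonicity and Euler's identity give $(B_sx_a)(B_s\partial_{x_a}F)=-p^2l(l-1)F$, and similarly in $y$. Thus $\tr\hat\eta=-\frac12CF$, where
\[
C=\frac{pq\,lm}{\Lambda(l-1,m-1)}+\frac{p^2l(l-1)}{\Lambda(l-1,m)}+\frac{q^2m(m-1)}{\Lambda(l,m-1)}.
\]
By \eqref{constraint}, we must have $C=1$. However, $C=1+\frac14+\frac14=\frac32$ for $(p,q)=(1,1)$, and $C=\frac23+0+\frac35=\frac{19}{15}$ for $(p,q)=(2,1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that BRF pairs $(g^{(n)},H^{(n)})$, none of the stated form, converge smoothly to $(g,H)$. Since $b_3(\M)=1$ and $[H]\neq0$, after rescaling we can write $H^{(n)}=H+d\mathsf b_n$ with $\mathsf b_n\to0$.

We first move these pairs into the slice, cf.~\cite{RT,Lee1}. Fix a H\"older exponent $0<\beta<1$. For a small vector field $X$, let $\psi_t=\exp(tX)$ be defined by the exponential map of $g$, and let $I_X$ be the $2$-form given by the homotopy formula, so that $\psi_1^*H=H+dI_X$. A pair $(X,\vartheta)$ of class $C^{3,\beta}$ acts by
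\[
(g',\mathsf b)\longmapsto(\psi_1^*g',\ \psi_1^*\mathsf b+I_X-d\vartheta),
\]
which replaces $(g',H+d\mathsf b)$ with its pull-back by $\psi_1$. The resulting tensor $h\in C^{2,\beta}$ is a $C^1$ function of $(X,\vartheta)$ and of $(g',\mathsf b)\in C^{4,\beta}$. Writing $X=u+v$ and $\vartheta=(u-v)^\flat$, the derivative of $\mathcal K^*h$ with respect to $(u,v)$ at the origin is $-\mathcal K^*\mathcal K$. The operator $\mathcal K$ annihilates the pairs $(\mathrm{grad}f,-\mathrm{grad}f)$, and the kernel of its symbol is spanned by $(\zeta,-\zeta)$. By Hodge theory for this complex, $\mathcal K^*\mathcal K$ is an isomorphism from $(\ker\mathcal K)^\perp\cap C^{3,\beta}$ onto $(\ker\mathcal K)^\perp\cap C^{1,\beta}$.

By the implicit function theorem, suitable pull-backs of our pairs are represented by divergence free tensors $h_n$ with $\cE(h_n)=0$ and $h_n\to0$ in $C^{2,\beta}$. We have $h_n\neq0$, because an isometry between smooth metrics is smooth.

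Let $\Pi$ be the $L^2$-projection onto $\mathcal Z$. As $\cE_1$ is elliptic and $\cE(h)$ is a smooth function of the $2$-jet of $h$, Schauder estimates give
\[
\|h_n-\Pi h_n\|_{C^{2,\beta}}\leq C_1\|\cE_1h_n\|_{C^{0,\beta}}\leq C_2\|h_n\|^2_{C^{2,\beta}}.
\]
If $\mathcal Z=0$, this is impossible for large $n$. Otherwise, it shows that
\[
h_n=\varepsilon_n\tilde h_n+\varepsilon_n^2\eta_n,
\]
where $0<\varepsilon_n\to0$, the $\tilde h_n\in\mathcal Z$ have unit norm, and the $\eta_n$ are divergence free and bounded in $C^{2,\beta}$. Along a subsequence, $\tilde h_n\to h\neq0$ and $\eta_n\to\eta$ in $C^2$. Dividing $\cE(h_n)=0$ by $\varepsilon_n^2$ and passing to the limit, we get $\cE_1\eta+\cE_2(h)=0$. By ellipticity $\eta$ is smooth, and this contradicts Proposition \ref{obstruction}.
\end{proof}

Combining the two theorems, we see that homogeneity cannot be deformed away in dimension $5$.

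\begin{corollary}\label{clopen}
On any compact $5$-manifold, consider the space of BRF pairs with $H\neq0$, with the $C^\infty$ topology. The pairs whose universal cover is homogeneous form an open and closed subset.
\end{corollary}
\begin{proof}
Suppose first that the fundamental group is infinite. Since $\Ric_g\geq0$, the Cheeger--Gromoll theorem \cite{CG} splits the universal cover as $\mathrm N\times\R^k$, with $\mathrm N$ compact and $\dim\mathrm N\leq4$. By \eqref{BRF}, $H$ is pulled back from $\mathrm N$. The Bismut connection is then flat by \cite[Prop.~3.1]{PR1}, so every pair belongs to the subset.

If the fundamental group is finite, we pass to the compact universal cover. It is not a torus, and it has no Bismut flat pair, as no compact semisimple Lie group has dimension $5$. By Theorem \ref{class}, a pair on it is homogeneous if and only if it is equivalent to some $(\M_{p,q},g_1,H_1)$. This condition is open by Theorem \ref{rigid}. By upper semicontinuity, a limit of such pairs has at least six independent Killing fields. They cannot all commute on a compact $5$-manifold, so the limit is homogeneous by Theorem \ref{class}.
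\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} V.~Apostolov, A.~Lahdili, K.-H.~Lee. Pluriclosed 3-folds with vanishing Bismut Ricci form: general theory in the quasi-regular case. arXiv:2601.04937.

\bibitem{Bis} J.-M.~Bismut. A local index theorem for non K\"ahler manifolds. {\em Math.~Ann.} {\bf284} (1989).

\bibitem{BFFG} B.~Brienza, A.~Fino, U.~Fowdar, G.~Grantcharov. Sasaki with torsion manifolds and string backgrounds. arXiv:2608.08781.

\bibitem{CG} J.~Cheeger, D.~Gromoll. The splitting theorem for manifolds of nonnegative Ricci curvature. {\em J.~Differential Geom.} {\bf6} (1971).

\bibitem{CYCN} Z.~Chen, J.~Yu, H.~Chen, J.~Ni. Generalized scalar curvature and Ricci flow on compact Lie groups. arXiv:2610.03795.

\bibitem{FLS} E.~Fusi, R.~A.~Lafuente, J.~Stanfield. Homogeneous generalized Ricci flows II. arXiv:2608.25619.

\bibitem{FS} M.~Garcia-Fern\'andez, J.~Streets. {\em Generalized Ricci Flow}. University Lecture Series {\bf76}, Amer.~Math.~Soc., 2021.

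\bibitem{GMM} E.~Guadagnini, M.~Martellini, M.~Mintchev. Scale invariant sigma models on homogeneous spaces. {\em Phys.~Lett.~B} {\bf194} (1987).

\bibitem{Gua} M.~Gualtieri. Branes on Poisson varieties. In {\em The Many Facets of Geometry}, Oxford Univ.~Press, 2010.

\bibitem{KS} A.~Kennon, J.~Streets. The canonical symmetry reduction of string backgrounds. arXiv:2511.20773.

\bibitem{LW} J.~Lauret, C.~Will. Bismut Ricci flat generalized metrics on compact homogeneous spaces (including a Corrigendum). arXiv:2301.02335.

\bibitem{Lee1} K.-H.~Lee. The stability of generalized Ricci solitons. arXiv:2201.02264.

\bibitem{Lee2} K.-H.~Lee. Stability and moduli space of generalized Ricci solitons. arXiv:2303.00149.

\bibitem{PT} L.~A.~Pando Zayas, A.~A.~Tseytlin. Conformal sigma models for a class of $T^{p,q}$ spaces. {\em Classical Quantum Gravity} {\bf17} (2000).

\bibitem{PR1} F.~Podest\`a, A.~Raffero. Bismut Ricci flat manifolds with symmetries. arXiv:2202.00417.

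\bibitem{PR2} F.~Podest\`a, A.~Raffero. Infinite families of homogeneous Bismut Ricci flat manifolds. arXiv:2205.12690.

\bibitem{PR3} F.~Podest\`a, A.~Raffero. New inhomogeneous Bismut Hermitian-Einstein threefolds with large symmetry group. arXiv:2610.37102.

\bibitem{RT} R.~Rubio, C.~Tipler. The Lie group of automorphisms of a Courant algebroid and the moduli space of generalized metrics. {\em Rev.~Mat.~Iberoam.} {\bf36} (2020).

\bibitem{SV} P.~\v Severa, F.~Valach. Courant algebroids, Poisson--Lie T-duality, and type II supergravities. {\em Comm.~Math.~Phys.} {\bf375} (2020).

\end{thebibliography}

\end{document}
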